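\documentclass[10pt,journal,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\dv}{\boldsymbol{d}}
\newcommand{\pv}{\boldsymbol{p}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Lc}{\boldsymbol{\mathcal{L}}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\defeq}{\triangleq}

\title{Coded Caching with Shared Caches:\\ A Short Proof of Optimality under Uncoded Prefetching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parrinello, \"Unsal and Elia determined the optimal worst-case delivery time of coded caching when $K$ users share $\Lambda$ caches with uncoded content, for every association profile. This note gives a short, self-contained proof of their theorem. Any scheme is first made symmetric by running all its relabelings side by side. On a symmetric placement, each XOR of the standard delivery is exactly as long as its first summand, and the pigeonhole principle shows that no broadcast can be shorter than these first summands together. The two bounds thus agree term by term, and the only calculation is to count subsets by their least element. The proof also covers unequal cache sizes, unequal file sizes and decoding errors.
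\end{abstract}

\section{Introduction and System Model}\label{sec:model}

A server holds $N$ files $W^1,\dots,W^N$ of $F$ bits each and broadcasts over an error-free link to $K\le N$ users, who are helped by $\Lambda\le K$ caches. The model is that of~\cite{PUE18} and has three phases.

\paragraph{Cache placement phase}
Every cache selects at most $MF$ bit positions of the library and stores the bits found there. The selection cannot depend on the association or on the requests, both of which come later.

\paragraph{User-to-cache association}
The users are divided into disjoint, possibly empty, groups $\Uc=(\Uc_1,\dots,\Uc_\Lambda)$, and group $\Uc_\lambda$ reads cache $\lambda$. Listing the group sizes as $\Ls_1\ge\dots\ge\Ls_\Lambda$ gives the \emph{profile} $\Lc$. The class of all associations with this profile is denoted by $\Uc_{\Lc}$.

\paragraph{Content delivery}
User $k$ asks for $W^{d_k}$, and $\Uc$ and $\dv=(d_1,\dots,d_K)$ become known to everyone. The server broadcasts a function of the library whose length in bits is determined by $(\Uc,\dv)$. From this string and its cache, each user must recover its file, whatever the library contains.

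\paragraph{Performance measure}
For a scheme $\chi$, let $T(\Uc,\dv,\chi)$ be the length of the broadcast divided by $F$. The \emph{delay} of $\chi$ is the maximum of this quantity over $\Uc\in\Uc_{\Lc}$ and all $\dv$. We write $T^*(\Lc)$ for the infimum of the delay over all file sizes and all schemes, including schemes designed for the particular profile $\Lc$.

\paragraph{Context and related work}
Coded caching is due to Maddah-Ali and Niesen~\cite{MN14}. With one user per cache, their scheme is optimal among those with uncoded placement~\cite{WTP16,YMA18}. The extension to arbitrary profiles is the theorem of Parrinello, \"Unsal and Elia~\cite{PUE18}, proved in full in~\cite{PUE20}. Their converse applies the index coding bound of~\cite{Arb13} to acyclic subgraphs, counts how often each subfile occurs in these subgraphs over all associations and demands, simplifies the count, and minimizes over placements by Jensen's inequality. The delay of their scheme is summed round by round and then transformed to match.

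The shortest converse of this type that we know is Tuninetti's~\cite[Appendix~A]{Tun26}, for the hotplug model, in which an active cache has one user. In the line of~\cite{WTP16,YMA18}, it derives the acyclic bound by an entropy induction and replaces the count by a probability. Weighting its terms by the $\Ls_r$ would give a converse for shared caches, so we take it as the benchmark. That route still has to evaluate an average of bounds, prove a sequence convex and monotone, apply Jensen's inequality, and match the outcome with a separately computed delay.

The proof below omits these four steps and uses no entropy. We symmetrize the scheme, which takes no calculation, instead of averaging the bounds. One association and one demand are then left to examine, and for them the lower bound and the length of the broadcast are the same sum.

Only this arrangement is claimed as new. Symmetrization of caching schemes is used by Tian~\cite{Tian18}, and placements parametrized by subfile size are studied in~\cite{Jin17}. Lemma~\ref{lem:pigeon} is an instance of the acyclic bound of~\cite{BBJK11}, proved here by confusable inputs as in~\cite{Alon08}, and the bits to which it is applied are those chosen in~\cite{PUE18} following~\cite{WTP16}. The delivery is that of~\cite{PUE18}, written with the zero padding of~\cite{MN15}. Closest to our matching step are Karat \emph{et al.}~\cite{Karat19} and Peter and Rajan~\cite{PR21}. Each fixes one placement, counts these bits, and finds that the count agrees with the delay formula.

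\paragraph*{Paper outline}
Section~\ref{sec:results} states the theorem. Sections~\ref{sec:converse} and~\ref{sec:scheme} prove the lower and the upper bound, without relying on any cited result, and Section~\ref{sec:conclusions} concludes.

\subsection{Notation}
We set $\gamma\defeq M/N\in[0,1]$ and $[n]\defeq\{1,\dots,n\}$, with $\binom{a}{b}=0$ for $b>a$. The length of a string $V$ is $|V|$. For $\Sc\subseteq[\Lambda]$, the \emph{subfile} $W^n_{\Sc}$ consists of the bits of $W^n$ that are stored in the caches of $\Sc$ and in no others. The symbol $\pv=(p_0,\dots,p_\Lambda)$ always denotes a probability vector.

\section{Main Results}\label{sec:results}

\begin{theorem}[Parrinello, \"Unsal and Elia~\cite{PUE18}]\label{thm:main}
For a profile $\Lc$, let $C$ be the lower convex envelope of the points $(i,c_i)$, $i=0,\dots,\Lambda$, where
\begin{equation}\label{eq:ci}
c_i\defeq\frac{\sum_{r=1}^{\Lambda-i}\Ls_r\binom{\Lambda-r}{i}}{\binom{\Lambda}{i}} .
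\end{equation}
Then $T^*(\Lc)=C(\Lambda\gamma)$ for every $\gamma\in[0,1]$.
\end{theorem}

Both halves of the proof use the envelope in the form
\begin{equation}\label{eq:env}
C(\Lambda\gamma)=\min_{\pv}\Big\{\sum_i p_ic_i\ :\ \sum_i i\,p_i\le\Lambda\gamma\Big\}.
\end{equation}
With equality in the constraint, this is the definition of $C$. Allowing inequality changes nothing: since $c_\Lambda=0\le c_i$, slack can be removed at no cost by moving mass to $i=\Lambda$.

\begin{remark}\label{rem:general}
As in~\cite{PUE18}, the lower bound persists if we only require that the files total $NF$ bits and the caches total at most $\Lambda MF$ bits. It also tolerates errors. Suppose that the library is uniformly random and that, for each $(\Uc,\dv)$, all users succeed with probability at least $1-\epsilon>0$. Then the delay $T$ satisfies
\begin{equation}\label{eq:strong}
T\ge C(\Lambda\gamma)-\frac1F\log_2\frac{1}{1-\epsilon}.
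\end{equation}
Both claims are proved at the end of Section~\ref{sec:converse}.
\end{remark}

Convexity of the sequence $(c_i)$ plays no part in the proof of the theorem. It serves only to read off the values at integer points.

\begin{corollary}\label{cor:integer}
If $t=\Lambda\gamma$ is an integer, then $T^*(\Lc)=c_t$.
\end{corollary}

\begin{proof}
Since $\binom{\Lambda-r}{i}/\binom{\Lambda}{i}=\binom{\Lambda-i}{r}/\binom{\Lambda}{r}$, Pascal's rule gives
$c_i-c_{i+1}=\sum_{r=1}^{\Lambda}\Ls_r\binom{\Lambda-i-1}{r-1}/\binom{\Lambda}{r}$.
This is non-increasing in $i$, so every point $(i,c_i)$ lies on the envelope.
\end{proof}

\begin{remark}[Multiple file requests]
A receiver that owns a cache and wants several files sees the same data as a group of users who share that cache and want one file each. The two problems therefore have the same schemes, and the theorem holds for both.
\end{remark}

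\section{Information Theoretic Converse}\label{sec:converse}

\paragraph*{Reduction to symmetric placements}
Call a placement \emph{symmetric} if $|W^n_{\Sc}|$ depends only on $|\Sc|$. If $p_i$ is the fraction of a file that is stored in exactly $i$ caches, such a placement has
\begin{equation}\label{eq:sym}
|W^n_{\Sc}|=p_iF\Big/\binom{\Lambda}{i}\qquad\text{for }|\Sc|=i.
\end{equation}
Its caches have equal size and hold $NF\sum_i i\,p_i$ bits in all, so the memory constraint is exactly the constraint in~\eqref{eq:env}.

\begin{lemma}\label{lem:sym}
Every scheme can be replaced by one that has a symmetric placement, the same $M$, and no larger delay.
\end{lemma}

\begin{proof}
Let $\pi$ permute $[N]$ and let $\sigma$ permute $[\Lambda]$. Form a copy of the scheme in which file $n$ plays the role of file $\pi(n)$ and cache $\lambda$ plays the role of cache $\sigma(\lambda)$. Relabeling preserves the class $\Uc_{\Lc}$ and the set of demands, so the copy has the same delay.

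Run all $m=N!\,\Lambda!$ copies on separate libraries. Concatenate their $n$-th files for each $n$, their $\lambda$-th caches for each $\lambda$, and their broadcasts. The file size is multiplied by $m$, and the cache size and the longest broadcast by at most $m$. The new subfile indexed by $(n,\Sc)$ has length
\[
\sum_{\pi,\sigma}\big|W^{\pi(n)}_{\sigma(\Sc)}\big| .
\]
Relabeling $n$ or $\Sc$ merely reorders this sum, so it depends only on $|\Sc|$.
\end{proof}

\paragraph*{The leading bits}
Fix a symmetric placement, a demand $\dv$, and an association with $|\Uc_\lambda|=\Ls_\lambda$ for all $\lambda$. For $\lambda\in\Qc\subseteq[\Lambda]$, form the concatenation
\begin{equation}\label{eq:V}
V_{\lambda,\Qc}\defeq\big(W^{d_k}_{\Qc\setminus\{\lambda\}}:k\in\Uc_\lambda\big).
\end{equation}
This string is wanted by the users of cache $\lambda$ and is stored in precisely the other caches of $\Qc$. We call the strings $V_{\min\Qc,\Qc}$, and their bits, \emph{leading}, and we let $A$ be their total length.

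If $|\Qc|=i+1$, then $|V_{\lambda,\Qc}|=\Ls_\lambda\,p_iF/\binom{\Lambda}{i}$ by~\eqref{eq:sym}. There are $\binom{\Lambda-r}{i}$ sets $\Qc$ of size $i+1$ with least element $r$, so
\begin{equation}\label{eq:A}
A\defeq\sum_{\Qc\neq\emptyset}|V_{\min\Qc,\Qc}|=F\sum_i p_ic_i .
\end{equation}

\begin{lemma}\label{lem:pigeon}
If $d_1,\dots,d_K$ are distinct, the broadcast has at least $A$ bits.
\end{lemma}

\begin{proof}
A requested subfile $W^{d_k}_{\Sc}$ determines its user $k$, hence that user's cache $\lambda$ and the set $\Qc=\Sc\cup\{\lambda\}$. The leading strings therefore occupy $A$ different positions of the library. Fix all other bits. It suffices to show that any two of the $2^A$ remaining libraries produce different broadcasts.

Among the leading strings on which the two libraries differ, choose $V_{\lambda,\Qc}$ with $\lambda=\min\Qc$ as small as possible. Cache $\lambda$ stores bits of a leading string $V_{\min\Qc',\Qc'}$ only if $\min\Qc'<\lambda$, and on such strings the libraries agree. So cache $\lambda$ has the same content for both libraries. Yet one of its users wants a file on which they differ, and that user can tell them apart only through the broadcast.
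\end{proof}

\paragraph*{Lower bounding the delay}
By Lemma~\ref{lem:sym} we may assume that the placement is symmetric. As $N\ge K$, the demand $d_k=k$ is available. Lemma~\ref{lem:pigeon}, \eqref{eq:A} and~\eqref{eq:env} then show that the delay is at least
\[
A/F=\sum_i p_ic_i\ge C(\Lambda\gamma).
\]
This proves the lower bound in Theorem~\ref{thm:main}.\qed

\subsubsection*{Proof of Remark~\ref{rem:general}}
In the proof of Lemma~\ref{lem:sym}, each file plays every role equally often, and so does each cache. Under the two total-size constraints, the new files thus still have $mF$ bits each and the new caches at most $mMF$ bits each. The rest of the argument is unchanged.

Now allow errors. The $m$ copies act on independent libraries, so the symmetric scheme succeeds with probability at least $(1-\epsilon)^m$. For some value of its non-leading bits, at least $(1-\epsilon)^m2^A$ of the $2^A$ libraries are therefore decoded correctly by all users. These need different broadcasts, by the proof of Lemma~\ref{lem:pigeon}. Hence $mFT\ge A+m\log_2(1-\epsilon)$. The files now have $mF$ bits, so $A\ge mF\,C(\Lambda\gamma)$, and~\eqref{eq:strong} follows.\qed

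\section{Coded Caching Scheme}\label{sec:scheme}

We show that on any symmetric placement, $A$ bits are also enough.

\subsection{Description of the General Scheme}

\subsubsection{Cache Placement Phase}
Take a minimizer $\pv$ in~\eqref{eq:env} and use the symmetric placement~\eqref{eq:sym}. If the lengths are not integers, round them down for $\Sc\neq\emptyset$ and put the leftover bits, fewer than $2^\Lambda$ per file, in $W^n_\emptyset$. The placement stays symmetric and uses no more memory.

\subsubsection{Delivery Phase}
Given $\Uc\in\Uc_{\Lc}$, renumber the caches so that $|\Uc_\lambda|=\Ls_\lambda$; by symmetry this does not affect~\eqref{eq:sym}. For any demand $\dv$, the server sends
\begin{equation}\label{eq:xor}
x_{\Qc}=\bigoplus_{\lambda\in\Qc}V_{\lambda,\Qc}\qquad\text{for each nonempty }\Qc\subseteq[\Lambda],
\end{equation}
where the summands are padded with zeros to the length of the longest one.

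\paragraph*{Decoding}
A user $k\in\Uc_\lambda$ lacks only the subfiles $W^{d_k}_{\Sc}$ with $\lambda\notin\Sc$. For $\Qc=\Sc\cup\{\lambda\}$, its cache holds every summand of $x_{\Qc}$ other than $V_{\lambda,\Qc}$. Cancelling them leaves $V_{\lambda,\Qc}$, which contains $W^{d_k}_{\Sc}$.

\subsection{Calculation of the Delay}
For fixed $\Qc$, the length of $V_{\lambda,\Qc}$ is proportional to $\Ls_\lambda$, and $\Ls_1\ge\dots\ge\Ls_\Lambda$. So the leading summand of $x_{\Qc}$ is a longest one, and the broadcast has exactly $A$ bits. By~\eqref{eq:A}, the delay is $\sum_ip_ic_i=C(\Lambda\gamma)$ when no rounding occurs. Rounding increases only $p_0$, by less than $2^\Lambda/F$, and so adds at most $c_02^\Lambda/F$ to the delay. Letting $F\to\infty$ completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Example for $K=N=4$, $\Lambda=3$ and $\Lc=(2,1,1)$}
Let $\gamma=1/3$ and $p_1=1$, so that cache $\lambda$ stores the third $W^n_\lambda$ of each file. Take $\Uc=(\{1,2\},\{3\},\{4\})$ and $d_k=k$. With the leading strings written first, the broadcast is
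\begin{align*}
x_{\{1,2\}}&=(W^1_2,W^2_2)\oplus(W^3_1,0),\\
x_{\{1,3\}}&=(W^1_3,W^2_3)\oplus(W^4_1,0),\\
x_{\{2,3\}}&=W^3_3\oplus W^4_2 ,
\end{align*}
and the delay is $5/3=c_1$.

To see that nothing shorter works, take two libraries that differ only in the five leading subfiles. Cache~1 stores none of the five, so if the libraries differ in $W^1$ or $W^2$, user~1 or user~2 needs different broadcasts. Otherwise they differ only in $W^3_3$, which cache~2 does not store, and then user~3 needs different broadcasts.

\section{Conclusions and Final Remarks}\label{sec:conclusions}
The theorem follows from two facts: relabeling makes any placement symmetric at no cost, and on a symmetric placement the XOR delivery spends exactly one bit per leading bit, which no delivery can avoid. The second fact holds for every $\pv$, so the delivery~\eqref{eq:xor} is worst-case optimal for every symmetric placement, whether or not that placement is optimal. The first fact is where we use that the placement is chosen before the association. When the occupancy of each cache is known in advance, Lemma~\ref{lem:sym} no longer applies, and asymmetric placements can do better~\cite{PBE23}.

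\end{document}
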